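\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\fA{{\mathfrak A}}
\def\fB{{\mathfrak B}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\bangle#1{\langle #1 \rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Homogeneous coordinates via homogeneous units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen proved that the Picard graded homogeneous
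coordinate ring is a fully faithful functor on divisorial varieties
with finitely generated Picard group and only constant units.
We give a short proof of this theorem. Its central step obtains the
pullback along a morphism by splitting the group of homogeneous units
of a single commutative ring. We also reprove their equivalence
between tame varieties and simple pointed algebras. The arguments
work over every algebraically closed field.
\end{abstract}

\maketitle

\section*{Introduction}

A morphism of projective spaces is given by a tuple of homogeneous
polynomials, unique up to a common scalar. Cox~\cite{Co} and
Kajiwara~\cite{Ka} extended this description to toric varieties.
Berchtold and Hausen~\cite{BH} extended it to the following
category~$\cV$: its objects are the divisorial varieties $X$ over an
algebraically closed field $\KK$ such that $\cO^*(X)=\KK^*$ and
$\Pic(X)$ is finitely generated, without $p$-torsion if $\KK$ has
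characteristic $p>0$. These varieties may be reducible, nonnormal
and nonseparated.

The homogeneous coordinate ring of such an $X$ is a pair $(A,\fA)$.
Here $A$ is the ring of global sections of a sheaf of algebras $\cA$
having one homogeneous component for each class of line bundles, and
$\fA$ records the affine closures of the relative spectrum of $\cA$.
In this article, we give a short proof of the main result
of~\cite{BH}, see Theorem~\ref{main}:

\begin{introthm}
Passing from $X$ to $(A,\fA)$ is a fully faithful contravariant
functor from $\cV$ to the category of freely graded quasiaffine
algebras.
\end{introthm}

The difficulty lies in the torsion of the Picard group. Let
$\varphi\colon X\to Y$ be a morphism, and let $\cA$, $\cB$ be the
sheaves of algebras on $X$, $Y$. Every component of $\varphi^*\cB$ is
isomorphic to a component of $\cA$, but the isomorphisms have to be
chosen compatibly with multiplication. In~\cite{BH}, both sheaves are
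presented by lattices of line bundles and shifting families. These
presentations are then compared, pulled back and extended.

Several other treatments of this problem have appeared since.
Hochenegger and Martinengo~\cite[Sec.~3]{HM} construct pullbacks for
Mori dream spaces, again from presentations. A base point makes the
sheaf canonical, see~\cite[Constr.~1.4.2.3]{ADHL}
and~\cite[Sec.~2.1]{Ve}; for arbitrary morphisms, one then still has
to compare different base points. Axiomatic definitions are due to
Bechtold~\cite{Be}, to Derenthal and Pieropan~\cite{DP}, who also
treat functoriality, and to Hochenegger, Martinengo and
Tonini~\cite{HMT}. The last two papers connect the subject with the
classification of torsors by Colliot-Th\'el\`ene and
Sansuc~\cite[Thm.~1.5.1]{CTS}. In particular, \cite{HMT} traces
uniqueness of $\cA$ to the vanishing of
$\operatorname{Ext}^1(\Pic(X),\KK^*)$.

We take from these works the axiomatic point of view and the idea of
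using that $\KK^*$ is divisible. Our simplification is to apply
divisibility directly to the group $G$ of global homogeneous units of
$\varphi^*\cB\otimes\cA$. The degree gives an exact sequence of
abelian groups
$$
1\longrightarrow\KK^*\longrightarrow G\longrightarrow\Pic(Y)
\longrightarrow 0 .
$$
If $w\mapsto u_w$ is a splitting, then multiplication by $u_w$ in
degree $w$ is the required pullback, see Proposition~\ref{key}. All
products are taken in one commutative algebra, so no compatibility
remains to be checked. The argument needs no presentations, base
points or classification of torsors, and its special case
$\varphi=\mathrm{id}$ is the uniqueness of $\cA$.

The rest of the proof is the gluing argument familiar from
homogeneous spectra, compare~\cite{BS} and the proof
of~\cite[Thm.~5.7]{BH}. We shorten it by replacing the datum $\fA$
with a single ideal of $A$. The assumption of~\cite{BH} that $\KK^*$
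has infinite rank is not needed.

The second main result of~\cite{BH} concerns the \emph{tame}
varieties, which are the normal $X$ in $\cV$ with $\cO(X)=\KK$. We
obtain it as well, see Theorem~\ref{tame}:

\begin{introthm}
The above functor induces a contravariant equivalence between tame
varieties and simple pointed algebras.
\end{introthm}

Here, a comparison of leading terms and a local presentation of $\cA$
take the place of Luna's Slice Theorem and Zariski's Main Theorem in
the original proof. Throughout, we use the definitions of~\cite{BH},
but none of its results.

\tableofcontents

\section{Quasiaffine algebras and their irrelevant ideals}

In this section, we recall the target category
from~\cite[Secs.~1, 2]{BH} and express it in terms of ideals.

We fix an algebraically closed field $\KK$ of characteristic
$p\ge 0$; conditions on $p$-torsion are void for $p=0$. A variety is
a reduced scheme of finite type over $\KK$, and normal varieties are
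irreducible by convention. Algebras are commutative with unit. Grading
groups are finitely generated and abelian.

\begin{defi}
Let $A$ be a reduced $\KK$-algebra.
\begin{enumerate}
\item Let $A'\subset A$ be a subalgebra of finite type and
$I'\subset A'$ an ideal. Let $N$ be the set of those elements of $I'$
that are nonzerodivisors of $A$. The pair $(A',I')$ is a
\emph{closing subalgebra} if $N$ is nonempty and
$$
I'=\sqrt{NA'},\qquad
A=\bigcap_{f\in N}A_f,\qquad
A'_f=A_f\ \text{ for all } f\in I'.
$$
The intersection is formed in the total ring of fractions of $A$.
\item Closing subalgebras $(A',I')$ and $(A'',I'')$ are
\emph{equivalent} if some closing subalgebra $(C,I)$ satisfies
$A'\cup A''\subset C$ and $I=\sqrt{I'C}=\sqrt{I''C}$. A
\emph{quasiaffine algebra} $(A,\fA)$ consists of $A$ and an
equivalence class $\fA$.
\item A \emph{homomorphism} $(B,\fB)\to(A,\fA)$ is a $\KK$-algebra
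homomorphism $\mu\colon B\to A$ with $\mu(B')\subset A'$ and
$I'\subset\sqrt{\mu(J')A'}$ for some $(B',J')\in\fB$ and
$(A',I')\in\fA$.
\end{enumerate}
\end{defi}

\begin{defi}\label{graded}
A quasiaffine algebra $(A,\fA)$ with a $\Lambda$-grading of $A$ is
\emph{freely graded} if, for some $(A',I')\in\fA$, the ideal $I'$ is
the radical of an ideal generated by homogeneous elements
$f_1,\dots,f_r$ such that each $A_{f_i}$ has a unit in every degree.

Let $(B,\fB)$ be freely graded by $\Gamma$. A homomorphism
$\mu\colon(B,\fB)\to(A,\fA)$ is \emph{graded} if there is a group
homomorphism $\lambda\colon\Gamma\to\Lambda$ with
$\mu(B_w)\subset A_{\lambda(w)}$ for all $w$. A character
$c\in\Hom(\Gamma,A_0^*)$ acts on such $\mu$ by multiplying the
restriction to $B_w$ with $c(w)$. The \emph{morphisms} of freely
graded quasiaffine algebras are the orbits $[\mu]$ of this action.
\end{defi}

The conditions on a closing subalgebra amount to a sheaf axiom:

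\begin{lemma}\label{closing}
Let $A$ be reduced, let $A'\subset A$ be a subalgebra of finite type,
and let $I'=\sqrt{\bangle{f_1,\dots,f_r}}\subset A'$. Then $(A',I')$
is closing if and only if $A'_{f_i}=A_{f_i}$ for all $i$ and the
\v{C}ech sequence
\begin{equation}\label{cech}
0\longrightarrow A\longrightarrow\prod_i A_{f_i}
\longrightarrow\prod_{i,j}A_{f_if_j}
\end{equation}
is exact.
\end{lemma}

\begin{proof}
For $f\in A'$, the equality $A'_f=A_f$ says that each element of the
$A'$-module $A/A'$ is killed by a power of $f$. Such $f$ form a
radical ideal. Thus, in both directions, we may assume $A'_f=A_f$ for
all $f\in I'$.

Let $Z\subset\Spec A$ be the union of the $\Spec A_{f_i}$. Exactness
of~\eqref{cech} means $\cO(Z)=A$. If $N$ is nonempty and
$I'=\sqrt{NA'}$, then the sets $\Spec A_f$, $f\in N$, cover $Z$,
whence $\cO(Z)=\bigcap_{f\in N}A_f$. So it only remains to derive
these two properties of $N$ from exactness.

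As $A$ embeds into $\prod A'_{f_i}$, nonzerodivisors of $A'$ are
nonzerodivisors of $A$, and $I'$ kills no nonzero element of $A'$.
Thus $I'$ lies in the union of $N$ and the associated primes of $A'$,
but in none of these primes. Prime avoidance gives $N\neq\emptyset$
and $I'=NA'$.
\end{proof}

We call $\fa:=\sqrt{I'A}$ the \emph{irrelevant ideal} of a closing
subalgebra $(A',I')$.

\begin{lemma}\label{ideal}
Two closing subalgebras of $A$ are equivalent if and only if they
have the same irrelevant ideal. If $(A,\fA)$ and $(B,\fB)$ have
irrelevant ideals $\fa$ and $\fb$, then a $\KK$-algebra homomorphism
$\mu\colon B\to A$ is a homomorphism of quasiaffine algebras if and
only if $\fa\subset\sqrt{\mu(\fb)A}$.
\end{lemma}

\begin{proof}
Both conditions are necessary, as one sees by extending ideals
to~$A$. Conversely, let $(A',I')$ be closing and let
$A'\subset C\subset A$ with $C$ of finite type. By
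Lemma~\ref{closing}, the pair $(C,\sqrt{I'C})$ is closing, and so it
is equivalent to $(A',I')$.

For a finite set $S\subset A$, an inclusion $I'\subset\sqrt{SA}$ is
expressed by finitely many equations. It therefore implies
$I'\subset\sqrt{SC}$ once $C$ is large enough. For the first
assertion, apply this to generators of $I''$, and then with the two
pairs exchanged, taking $C\supset A'\cup A''$. For the second, apply
it to the images of generators of $J'$, taking $C\supset\mu(B')$.
\end{proof}

\section{Picard graded sheaves and their pullbacks}

This section contains the central step, Proposition~\ref{key}. We
first fix the class of sheaves to which it applies,
compare~\cite[Exp.~VIII, 4.1]{SGA} and~\cite[Sec.~2]{HMT}.

Let $X$ be a variety. A $\Lambda$-graded $\cO_X$-algebra $\cA$ is
\emph{strongly graded} if $\cA_0=\cO_X$ and $X$ is covered by open
sets over which $\cA$ has a unit in every degree. A unit of degree
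$w$ over $U$ is a basis of $\cA_w|_U$. Hence the $\cA_w$ are line
bundles, multiplication identifies $\cA_v\otimes\cA_w$ with
$\cA_{v+w}$, and a homogeneous section is a unit if and only if it
has no zeros. Inverse images of strongly graded algebras are strongly
graded. So are tensor products, graded by the product group.

\begin{defi}
A strongly $\Lambda$-graded $\cO_X$-algebra $\cA$ is
\emph{Picard graded} if the homomorphism $\Lambda\to\Pic(X)$,
$w\mapsto[\cA_w]$, is bijective. We then identify $\Lambda$
with~$\Pic(X)$.
\end{defi}

\begin{lemma}
If $\Pic(X)$ is finitely generated, then $X$ carries a Picard graded
algebra.
\end{lemma}

\begin{proof}
Decompose $\Pic(X)$ into cyclic summands. For each summand, choose a
line bundle $\cL$ generating it, and form $\bigoplus_{n\in\ZZ}\cL^n$.
If the summand has finite order $d$, choose a section $s$ of $\cL^d$
without zeros and divide by $s-1$. This leaves the
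$\ZZ/d\ZZ$-graded algebra $\cO_X\oplus\cL\oplus\dots\oplus\cL^{d-1}$.
The tensor product of the resulting algebras is Picard graded.
\end{proof}

\begin{rem}\label{samesheaf}
The sheaves used in~\cite[Sec.~4]{BH} are Picard graded in our sense.
There one takes a lattice $F$ of line bundles mapping onto $\Pic(X)$,
with kernel $F_0$, and the algebra $\cR=\bigoplus_{L\in F}\cR_L$ of
their sheaves of sections. A shifting family consists of module
automorphisms $\varrho_E$ of $\cR$ of degree $E\in F_0$ with
$\varrho_{E+E'}=\varrho_E\circ\varrho_{E'}$ and
$\varrho_E(fg)=f\varrho_E(g)$. One divides $\cR$ by all
$f-\varrho_E(f)$.

Now $\varrho_E$ is multiplication by the unit $s_E:=\varrho_E(1)$,
and $s_{E+E'}=s_Es_{E'}$. If $L$ runs through representatives of
$F/F_0$, then $\cR=\bigoplus_L\bigoplus_E s_E\cR_L$. The quotient
arises by setting all $s_E$ equal to $1$. So it is
$\bigoplus_L\cR_L$, and it inherits local units in all degrees
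from~$\cR$.
\end{rem}

Let $\cA$ and $\cB$ be Picard graded algebras on $X$ and $Y$, and let
$\varphi\colon X\to Y$ be a morphism.

\begin{defi}
A \emph{pullback} for $\varphi$ is a homomorphism of $\cO_X$-algebras
$\psi\colon\varphi^*\cB\to\cA$ that is graded with respect to some
homomorphism $\lambda\colon\Pic(Y)\to\Pic(X)$.
\end{defi}

Since $\psi$ sends units to units, each of its components
$\psi_w\colon\varphi^*\cB_w\to\cA_{\lambda(w)}$ is an isomorphism. In
particular, $\lambda=\varphi^*$. By adjunction, our pullbacks are
thus the Picard graded pullbacks $\cB\to\varphi_*\cA$
of~\cite[Def.~5.1]{BH}.

\begin{prop}\label{key}
Assume $\cO^*(X)=\KK^*$. Then $\varphi$ has a pullback, and all its
pullbacks form one orbit under $\Hom(\Pic(Y),\KK^*)$, where a
character $c$ acts by $\psi_w\mapsto c(w)\psi_w$.
\end{prop}

\begin{proof}
The algebra $\cC:=\varphi^*\cB\otimes_{\cO_X}\cA$ is strongly graded
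by $\Pic(Y)\times\Pic(X)$. It contains $\varphi^*\cB$ in the degrees
$(w,0)$ and $\cA$ in the degrees $(0,v)$. Its component of degree
$(-w,v)$ has the class $v-\varphi^*w$, so it contains a global unit
precisely when $v=\varphi^*w$.

Let $G$ be the group of homogeneous units of $\cC(X)$. Sending a unit
of degree $(-w,\varphi^*w)$ to $w$ gives an exact sequence of abelian
groups
$$
1\longrightarrow\KK^*\longrightarrow G\longrightarrow\Pic(Y)
\longrightarrow 0 .
$$
As $\KK^*$ is divisible, there is a splitting $w\mapsto u_w$. For a
local section $b$ of $\varphi^*\cB_w$, set
$$
\psi(b):=u_w\,b .
$$
This product has degree $(0,\varphi^*w)$, so it is a section of
$\cA_{\varphi^*w}$. Since $u_{w+w'}=u_wu_{w'}$, the map $\psi$ is a
pullback.

If $\psi'$ is another one, then $\psi'_w\circ\psi_w^{-1}$ is an
automorphism of a line bundle on $X$, hence a scalar $c(w)\in\KK^*$.
Evaluation on a product of local units gives $c(w+w')=c(w)c(w')$.
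Conversely, rescaling $\psi$ by a character yields a pullback.
\end{proof}

For $\varphi=\mathrm{id}$, we obtain:

\begin{coro}\label{unique}
If $\cO^*(X)=\KK^*$, then any two Picard graded algebras on $X$ are
isomorphic as $\Pic(X)$-graded $\cO_X$-algebras. \qed
\end{coro}

\section{Charts and the coordinate ring}

In this section, we make the global sections of a Picard graded
algebra into a freely graded quasiaffine algebra.

For a global section $f$ of a line bundle on $X$, let $X_f$ be the
complement of its zero set. Recall that $X$ is \emph{divisorial} if
it is covered by affine sets of this form. Let $X$ belong to the
category $\cV$ of the introduction. Choose a Picard graded algebra
$\cA$ on $X$ and set $A:=\cA(X)$. As $X$ is noetherian, $A$ is the
direct sum of the $\cA_w(X)$.

Let $f\in A$ be homogeneous. By~\cite[Lemma~II.5.14]{Ht}, a section
of $\cA$ over $X_f$ extends to $X$ after multiplication by a power of
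$f$, and a global section restricting to zero on $X_f$ is killed by a
power of $f$. In other words,
\begin{equation}\label{loc}
\cA(X_f)=A_f .
\end{equation}
We call $f$ a \emph{chart element} if $X_f$ is affine and $A_f$ has a
unit in every degree. This is a variant of the relevant elements
of~\cite{BS}.

\begin{lemma}\label{charts}
The sets $X_f$, where $f$ is a chart element, cover $X$. For a chart
element $f$ and homogeneous $h_1,\dots,h_s\in A$, we have:
\begin{enumerate}
\item[(i)] Each $fh_j$ is a chart element.
\item[(ii)] $X_f\subset\bigcup_jX_{h_j}$ holds if and only if
$f\in\sqrt{\bangle{h_1,\dots,h_s}}$.
\item[(iii)] $A_f$ is smooth over $\cO(X_f)$. In particular, it is
reduced and of finite type over~$\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every line bundle is isomorphic to some $\cA_w$. So each point has an
affine neighbourhood $X_g$ with $g\in A$ homogeneous. Shrink it to a
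principal open neighbourhood over which $\cA$ has units in all
degrees. By~\eqref{loc}, this set is defined by a function $a/g^n$
with $a$ homogeneous. It equals $X_{ag}$, and $ag$ is a chart
element.

Put $R:=\cO(X_f)$. In $A_f$, each $h_j$ is a homogeneous unit times
some $r_j\in R$. So $X_{fh_j}$ is the principal open subset of $X_f$
defined by $r_j$, which gives~(i). These subsets cover $X_f$ if and
only if the $r_j$ generate the unit ideal of $R$. Since $R$ is the
degree zero part of $A_f$, this holds if and only if the $h_j$
generate the unit ideal of~$A_f$. That is~(ii).

For~(iii), let $w_1,\dots,w_n$ generate the summands of a cyclic
decomposition of $\Pic(X)$, and choose units $t_i\in A_f$ of degree
$w_i$. If $w_i$ has finite order $d_i$, then $a_i:=t_i^{d_i}$ lies
in $R^*$. Sending $T_i$ to $t_i$ defines a map
$$
R[T_1^{\pm1},\dots,T_n^{\pm1}]\,/\,
\bangle{T_i^{d_i}-a_i;\ w_i\text{ of finite order}}
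\longrightarrow A_f .
$$
It is bijective, because in each degree it sends an $R$-basis,
consisting of one monomial, to an $R$-basis. The $d_i$ are invertible
in $\KK$, so the left side is smooth over $R$ by the Jacobian
criterion. Finally, smooth algebras over reduced rings are
reduced~\cite[17.5.7]{EGA}.
\end{proof}

Choose chart elements $f_1,\dots,f_r$ with $X=\bigcup X_{f_i}$, and
set $\fa:=\sqrt{\bangle{f_1,\dots,f_r}}\subset A$. By
Lemma~\ref{charts}~(ii), homogeneous elements $h_1,\dots,h_s\in A$
satisfy
\begin{equation}\label{cover}
X=\bigcup_jX_{h_j}
\quad\Longleftrightarrow\quad
\fa\subset\sqrt{\bangle{h_1,\dots,h_s}} .
\end{equation}
In particular, $\fa$ does not depend on the choice of the $f_i$.

\begin{prop}\label{ring}
There is a unique quasiaffine algebra $(A,\fA)$ with irrelevant
ideal~$\fa$. It is freely graded by $\Pic(X)$.
\end{prop}

\begin{proof}
By~\eqref{loc}, the sequence~\eqref{cech} expresses the sheaf axiom
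for $\cA$, so it is exact. In particular, $A$ is reduced. Let
$A'\subset A$ be generated by the $f_i$ and by numerators of finite
sets of $\KK$-algebra generators of the $A_{f_i}$. Let $I'$ be the
radical of $\bangle{f_1,\dots,f_r}$ in $A'$. Then $(A',I')$ is closing
by Lemma~\ref{closing}, and it is as required in
Definition~\ref{graded}. Uniqueness follows from Lemma~\ref{ideal}.
\end{proof}

The pair $(A,\fA)$ is the \emph{homogeneous coordinate ring} of $X$.
By Corollary~\ref{unique}, it is independent of $\cA$ up to
isomorphism. It agrees with the ring of~\cite[Def.~4.4]{BH}. Indeed,
Remark~\ref{samesheaf} allows us to use the same sheaf $\cA$. The
class $\fA$ is defined there by the affine closures of the relative
spectrum $\Spec_X\cA$ and the ideals of their boundaries, and
$(A',I')$ is such a pair:
$$
\Spec_X\cA=\bigcup_i\Spec A_{f_i}=\Spec A'\setminus V(I').
$$

\section{Full faithfulness}

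We now prove the first theorem of the introduction. Fix a Picard
graded algebra on each variety in $\cV$. For $X$ and $Y$ in $\cV$,
denote these by $\cA$ and $\cB$, and write $(A,\fA)$ and $(B,\fB)$
for the homogeneous coordinate rings. A pullback $\psi$ for
$\varphi\colon X\to Y$ induces maps $\cB(V)\to\cA(\varphi^{-1}(V))$
for open $V\subset Y$, and in particular a map $\mu\colon B\to A$.

\begin{prop}\label{glue}
The assignment $(\varphi,\psi)\mapsto\mu$ is a bijection from the set
of morphisms $X\to Y$ equipped with a pullback onto the set of graded
homomorphisms $(B,\fB)\to(A,\fA)$.
\end{prop}

\begin{proof}
Choose chart elements $g_1,\dots,g_s\in B$ with $Y=\bigcup Y_{g_j}$.
By Lemma~\ref{ideal} and~\eqref{cover}, a graded $\KK$-algebra
homomorphism $\mu\colon B\to A$ is a homomorphism of quasiaffine
algebras if and only if the sets $X_{\mu(g_j)}$ cover $X$.

Suppose that $\mu$ comes from $(\varphi,\psi)$. As each $\psi_w$ is
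an isomorphism, we have $\varphi^{-1}(Y_g)=X_{\mu(g)}$ for all
homogeneous $g\in B$. So the $X_{\mu(g_j)}$ cover $X$. Moreover, the
map $\cB(Y_g)\to\cA(X_{\mu(g)})$ induced by $\psi$ is compatible
with $\mu$. By~\eqref{loc}, it is therefore the localization
$$
\mu_g\colon B_g\longrightarrow A_{\mu(g)} .
$$
If $Y_g$ is affine, then $\mu_g$ determines both $\varphi$ and $\psi$
over $X_{\mu(g)}$. This proves injectivity.

Now let $\mu\colon(B,\fB)\to(A,\fA)$ be any graded homomorphism. For
a chart element $g\in B$, the degree zero part of $\mu_g$ defines a
morphism $\varphi_g$ from $X_{\mu(g)}$ to the affine variety $Y_g$.
Since $\cB|_{Y_g}$ is the sheaf associated to $B_g$, the map $\mu_g$
itself defines a graded homomorphism
$\psi_g\colon\varphi_g^*\cB\to\cA|_{X_{\mu(g)}}$.

If $h$ is a second chart element, then so is $gh$, and $\mu_{gh}$ is
a localization of both $\mu_g$ and $\mu_h$. Hence
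$(\varphi_g,\psi_g)$ and $(\varphi_h,\psi_h)$ both restrict to
$(\varphi_{gh},\psi_{gh})$ on
$X_{\mu(g)}\cap X_{\mu(h)}=X_{\mu(gh)}$. As the $X_{\mu(g_j)}$ cover
$X$, these pairs glue to a pair $(\varphi,\psi)$. It induces $\mu$,
because it does so after restriction to each $X_{\mu(g_j)}$.
\end{proof}

\begin{thm}[{cf.~\cite[Thm.~5.7]{BH}}]\label{main}
Send $X$ to $(A,\fA)$, and send a morphism $\varphi$ to the class
$[\mu]$ induced by any pullback for $\varphi$. This is a fully
faithful contravariant functor from $\cV$ to the category of freely
graded quasiaffine algebras.
\end{thm}

\begin{proof}
The bijection of Proposition~\ref{glue} commutes with the actions of
$\Hom(\Pic(Y),\KK^*)$. By Proposition~\ref{key}, the orbits of pairs
$(\varphi,\psi)$ correspond bijectively to the morphisms
$\varphi\colon X\to Y$. Since $A_0^*=\KK^*$, the orbits of graded
homomorphisms are the morphisms $(B,\fB)\to(A,\fA)$. So
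$\varphi\mapsto[\mu]$ is well defined and bijective. It is
functorial, because the identity of $\cA$ is a pullback for the
identity of $X$, and pullbacks compose.
\end{proof}

\section{The coordinate rings of tame varieties}

In this section, we determine the essential image of the tame
varieties, that is, of the normal $X$ in $\cV$ with $\cO(X)=\KK$. We
begin with the relevant notions from~\cite[Sec.~7]{BH}.

Let $(A,\fA)$ be freely $\Lambda$-graded, with $f_1,\dots,f_r$ as in
Definition~\ref{graded}. Its associated quasiaffine variety is
$Z=\bigcup\Spec A_{f_i}$, and $\cO(Z)=A$ by Lemma~\ref{closing}. The
gradings of the $A_{f_i}$ define an action of
$H:=\Spec\KK[\Lambda]$ on $Z$.

\begin{defi}
The algebra $(A,\fA)$ is \emph{pointed} if $A$ is normal, $A_0=\KK$
and $A^*=\KK^*$. It is \emph{simple} if $\Lambda$ has no $p$-torsion
and all $H$-linearizable line bundles on $Z$ are trivial.
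\end{defi}

The condition $A^*=\KK^*$ excludes nontrivial idempotents. Thus, in
the pointed case, $Z$ is connected with normal local rings, and $A$
is a domain.

\begin{lemma}\label{pointed}
The homogeneous coordinate ring of a tame variety $X$ is pointed.
\end{lemma}

\begin{proof}
We have $A_0=\cO(X)=\KK$. A unit of degree $w$ trivializes $\cA_w$,
so all homogeneous units of $A$ have degree zero and are constant.
Let $T\subset\Pic(X)$ be the torsion subgroup. A nonzero homogeneous
element with degree in $T$ has a power in $\KK^*$, because $A$ is
reduced. It is therefore a unit, hence constant. Now coarsen the
grading to the lattice $\Pic(X)/T$, ordered lexicographically with
respect to some basis. We have just seen that the part of coarse
degree zero is $\KK$.

Since $A$ is reduced, the highest and lowest terms of a square $e^2$
are the squares of those of $e$. So every idempotent has coarse
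degree zero and is constant. Thus $Z=\Spec_X\cA$ is connected. By
Lemma~\ref{charts}~(iii), it is smooth over the normal variety $X$,
so its local rings are normal~\cite[17.5.7]{EGA}. Hence $A=\cO(Z)$ is
a normal domain.

Finally, let $fg=1$ in $A$. Comparing highest and lowest terms shows
that $f$ and $g$ are homogeneous for the coarse grading, of opposite
degrees. Let $f_w$ be a nonzero component of $f$ for the
$\Pic(X)$-grading. Then $f_wg$ is nonzero of coarse degree zero, so
it is a scalar $c\in\KK^*$. Thus $f=c^{-1}f_w$ is a homogeneous unit,
and hence is constant.
\end{proof}

The next lemma serves for both directions of the equivalence. It is
an elementary form of the exact sequence for linearized line bundles
used in~\cite[Sec.~7]{BH}.

\begin{lemma}\label{simple}
Let $\Lambda$ have no $p$-torsion, and let $\cA$ be a strongly
$\Lambda$-graded algebra on a variety $X$ with $\cA(X)^*=\KK^*$. Then
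$\cA$ is Picard graded if and only if all $H$-linearizable line
bundles on $Z:=\Spec_X\cA$ are trivial.
\end{lemma}

\begin{proof}
The map $\Lambda\to\Pic(X)$ is injective, since a trivial $\cA_w$
contains a global unit.

Let $q\colon Z\to X$ be the projection. An action of $H$ on a
quasicoherent $\cO_X$-module is the same as a
$\Lambda$-grading~\cite[Exp.~I, 4.7.3]{SGA}. So $q_*$ identifies
$H$-linearized quasicoherent sheaves on $Z$ with graded quasicoherent
$\cA$-modules $\cM$. The local units of $\cA$ show that
$\cM_0\otimes\cA\to\cM$ is an isomorphism. As $q$ is affine and
faithfully flat, $\cM_0$ is a line bundle if $q^*\cM_0$ is
one~\cite[2.5.2]{EGA}. Hence the linearizable line bundles are
exactly the $q^*\cL$ with $\cL$ a line bundle on $X$. It remains to
show that $q^*\cL$ is trivial if and only if $\cL$ is isomorphic to a
component of $\cA$.

Multiplication gives $\cA_w\otimes\cA\cong\cA$, so $q^*\cA_w$ is
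trivial. Conversely, let $s$ be a global basis of the $\cA$-module
$\cL\otimes\cA$. The group $H$ permutes such bases, and they are
unique up to $\cA(X)^*=\KK^*$. So $s$ is an eigenvector for $H$, and
thus is homogeneous, say of degree $w$. Then $s$ is an
$\cO_X$-basis of $\cL\otimes\cA_w$, and $\cL\cong\cA_{-w}$.
\end{proof}

\begin{thm}[{cf.~\cite[Thm.~7.3]{BH}}]\label{tame}
The functor of Theorem~\ref{main} induces a contravariant equivalence
between the full subcategories of tame varieties and of simple
pointed algebras.
\end{thm}

\begin{proof}
By Lemmas~\ref{pointed} and~\ref{simple}, the coordinate ring of a
tame variety is pointed and simple. In view of Theorem~\ref{main}, we
only have to realize a given simple pointed algebra $(A,\fA)$.

Take nonzero $f_1,\dots,f_r$ as in Definition~\ref{graded}, and let
$R_i$ be the degree zero part of $A_{f_i}$. The algebra $A_{f_i}$ has
finitely many homogeneous generators. By Gordan's Lemma, the
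monomials of degree zero in these form a finitely generated monoid,
so $R_i$ is of finite type. It is a normal domain, being the
intersection of $A_{f_i}$ with the field of fractions of $R_i$.

If $u\in A_{f_i}$ is a unit of the same degree as $f_j$, then
$A_{f_if_j}$ is the localization of $A_{f_i}$ at $f_j/u\in R_i$.
Therefore the $X_i:=\Spec R_i$ glue along the nonempty principal open
subsets $\Spec\,(A_{f_if_j})_0$ to a normal variety $X$, and the
$A_{f_i}$ glue to a strongly graded $\cO_X$-algebra $\cA$. The
cocycle conditions hold because all maps involved are inclusions
inside the field of fractions of $A$.

By construction, $\Spec_X\cA=Z$. Hence $\cA(X)=A$ and
$\cO(X)=A_0=\KK$. Moreover, $X_{f_j}\cap X_i=X_j\cap X_i$ for all
$i$, so $X_{f_j}=X_j$, and $X$ is divisorial. By Lemma~\ref{simple},
the algebra $\cA$ is Picard graded. In particular,
$\Pic(X)\cong\Lambda$, and $X$ is tame.

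The $f_i$ are chart elements with $X=\bigcup X_{f_i}$, and they
generate the irrelevant ideal of $(A,\fA)$ up to radical. By
Proposition~\ref{ring} and Corollary~\ref{unique}, the homogeneous
coordinate ring of $X$ is isomorphic to $(A,\fA)$.
\end{proof}

\end{document}
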